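\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\nopagebreak}

\title{Trivial boundary Dehn twists and examples of\\ non-extendable homotopy coherent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct compact $4$-manifolds bounded by Brieskorn spheres, such as $\Sigma(2,3,7)$, whose boundary Dehn twist is smoothly trivial, although for every large prime $p$ the Seifert $\Z/p$-action on the boundary has no homotopy coherent extension. This disproves an extension principle of Kang, Park and Taniguchi, which underlies the proof that weighted homogeneous surface singularities of geometric genus at least two and with rational homology sphere link have smooth monodromy of infinite order. We then identify the first obstruction to extending. We do not determine the order of that monodromy.

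\medskip
\noindent{\footnotesize Keywords: boundary Dehn twists, homotopy coherent actions, Brieskorn spheres, signature of fibre bundles.\\
Mathematics Subject Classification: 57K40, 57S05, 55R40, 32S55.}
\end{abstract}

\section{Introduction}\label{s1}

Few methods can show that a homologically trivial diffeomorphism of a $4$-manifold has infinite order up to isotopy. A recent and widely used one converts a hypothetical isotopy into a family of $4$-manifolds over the classifying space of a cyclic group, to which equivariant gauge theory applies. This article shows that the conversion is impossible in general.

\begin{para}\label{notation}
Let $Y$ be a closed connected oriented $3$-manifold with a smooth circle action, and let $X$ be a compact connected oriented $4$-manifold with boundary $Y$. The \emph{boundary Dehn twist} $\tau_X\in\pi_0\Diff(X,\partial)$ is the identity outside a collar $Y\times[0,1]$, and is given on the collar by
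\[ (y,s)\longmapsto (e^{2\pi i\rho(s)}y,\,s), \]
where $\rho$ equals $0$ near $0$ and $1$ near $1$.

For a prime $p$, let $B=B\Z/p$ be the infinite lens space, with one cell in each dimension. An \emph{extension at $p$} is a smooth $X$-bundle over $B$ whose boundary bundle is the Borel construction of the action of $\Z/p\subset S^1$ on $Y$. This is what is meant by a homotopy coherent extension of the action. Extensions over a skeleton $B^{(n)}$ are defined in the same way. An extension has \emph{trivial monodromy} if the induced map $\pi_1B\to\pi_0\Diff(X)$ is trivial.
\end{para}

In \cite[Proposition 3.5]{KPT}, Kang, Park and Taniguchi state the following principle.\footnote{Throughout, statements and numbering refer to the arXiv versions of \cite{KPT,KLMM1,KLMM2}.}
\begin{quote}
(E) \emph{If $\tau_X$ is trivial, then at every odd prime $p$ there is an extension with trivial monodromy.}
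\end{quote}
They use it, for large $p$, to deduce that the twist has infinite order on positive definite fillings with $b_1=0$ of Brieskorn spheres other than $S^3$. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite[\S1.3]{KLMM2} use it in their proof of a converse to a consequence of Brieskorn's simultaneous resolution theorem: among weighted homogeneous isolated singularities in $\C^3$, only the simple ones should have monodromy of finite order in the smooth mapping class group of the Milnor fibre. They had conjectured this in \cite{KLMM1}, where the case of geometric genus one is proved without (E).

Our main result is that (E) is false, even for Brieskorn spheres and large primes.

\begin{theorem}\label{main} ---
Let $2\leq a<b$ be coprime integers, and let $X_0$ be obtained from $D^4$ by attaching a $2$-handle along the torus knot $T(a,b)$ with framing $-1$. Its boundary is the Brieskorn sphere $Y=\Sigma(a,b,ab+1)$, which we equip with its Seifert action. Let $M$ be a closed connected oriented $4$-manifold admitting a real or complex hyperbolic metric, and put $X=X_0\#M$.

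Then $\tau_X$ is trivial, but there are only finitely many primes $p$ at which an extension exists.
\end{theorem}

No assumption is made here on the monodromy. If $M$ is a fake projective plane \cite{Mumford}, then $b_1(X)=0$ and $b_2(X)=2$.

The second result locates the failure. If $\tau_X$ is trivial, an extension always exists over $B^{(3)}$ (Proposition \ref{obstruction}). This is best possible.

\begin{theorem}\label{skeleton} ---
For every integer $n\geq2$ there are an aspherical Seifert rational homology sphere $Y$ and a positive definite filling $X$ of $Y$, with $b_1(X)=0$, such that $\tau_X$ is trivial and, for every prime $p\nmid n$, there is no extension with trivial monodromy over $B^{(4)}$.
\end{theorem}

In both theorems $Y$ is aspherical, so a regular orbit has infinite order in $\pi_1Y$. The circle action therefore has infinite order in $\pi_1\Diff(Y)$, and the standing hypothesis of \cite[\S3]{KPT} is satisfied.

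These results fall short of deciding the monodromy conjecture. They do not contradict the statements of the main theorems of \cite{KPT} and \cite{KLMM2}, and they leave open whether (E) holds for simply connected $X$. They do show that the deductions of those theorems from (E) are incomplete. In particular, the argument of \cite{KLMM2} does not settle the conjecture for singularities of geometric genus at least two whose link is a rational homology sphere.

The examples come from manifolds $X_0$ with a circle action, by taking a connected sum at an isolated fixed point. The twist stays trivial because the loop of rotations about that point is contractible in $\SO(4)$. On the other hand, the cohomology of the aspherical summand extends unchanged to any family. It leaves no room for the contributions of the fixed points of $X_0$, and the signature theorem for families shows that these cannot be dispensed with. For actual group actions, obstructions from aspherical summands are classical (see \cite{BH}), as is the study of poles in the $G$-signature formula \cite{AS3}. The use of fibrewise traces together with the signature theorem is familiar from work on tautological rings \cite{RW}.

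\medskip
Section \ref{s2} recalls two facts about fibre bundles. The examples are constructed in Section \ref{s3}. In Section \ref{s4} we attach a closed family to an extension and prove Theorem \ref{skeleton}. Theorem \ref{main} is proved in Section \ref{s5}. Section \ref{s6} describes the first obstruction.

\section{Notation and background}\label{s2}

\begin{para}\label{duality}
Cohomology has coefficients in $\F_p$ unless otherwise stated. Let $u\in H^2(B)$ be the first Chern class of the standard character. For odd $p$ we have $H^*(B)=\F_p[u]\otimes\Lambda[v]$, with $v$ of degree one.

Let $\pi:E\to B'$ be a smooth oriented bundle with fibre a closed connected $4$-manifold $N$, where $B'$ is $B$ or a skeleton of $B$. We write $\pi_*$ for integration along the fibre, and $e,p_1\in H^4(E)$ for the Euler and Pontryagin classes of the vertical tangent bundle. A section $s$ has a fibrewise Poincar\'e dual $[s]\in H^4(E)$, and
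\begin{equation}\label{section}
[s]\,y=[s]\,\pi^*s^*y,\qquad \pi_*([s]\,y)=s^*y,\qquad s^*[s]=s^*e .
\end{equation}

Suppose that $H^*(E)\to H^*(N)$ is onto. By the Leray--Hirsch theorem, $H^*(E)$ is a free $H^*(B')$-module, and the pairing $(y,y')\mapsto\pi_*(yy')$ is perfect. The class of the diagonal in $E\times_{B'}E$ is then given by the usual sum over dual bases, and its restriction to the diagonal is $e$. Thus, for $y$ of even degree,
\begin{equation}\label{trace}
\pi_*(e\,y)=\text{the supertrace of multiplication by $y$ on $H^*(E)$}.
\end{equation}
\end{para}

\begin{para}\label{Lclass}
For an oriented bundle of rank four we have $p_2=e^2$. Its Hirzebruch classes $L_k$ are therefore polynomials in $p_1=x^2+y^2$ and $e^2=x^2y^2$, defined by
\[ \sum_{k\geq0}L_k=\frac{x}{\tanh x}\cdot\frac{y}{\tanh y}. \]
Modulo $e^2$ we have $L_k=\ell_kp_1^k$, where $z\coth z=\sum\ell_kz^{2k}$. The rational numbers $\ell_k=2^{2k}B_{2k}/(2k)!$, with $B_{2k}$ the Bernoulli numbers, are all nonzero.
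\end{para}

\begin{lemma}\label{signature} ---
For every $k\geq2$ there is a number $p_0(k)$ with the following property. If $p>p_0(k)$ and $\pi:E\to B$ is a bundle as above with trivial monodromy on $H^*(N;\R)$, then $\pi_*L_k=0$ in $H^{4k-4}(B)$.
\end{lemma}

\begin{proof}
This is the argument of \cite{Atiyah}, with bounded denominators. The group $H^{4k-4}(B)$ injects into the cohomology of the lens space $B'=B^{(4k-3)}$, so we restrict to $B'$.

The analytic index in $K(B')$ of the family of signature operators is the difference $H^+-H^-$ of the complexified bundles of self-dual and anti-self-dual harmonic $2$-forms. The flat bundle with fibre $H^2(N;\R)$ is trivial, and its space of maximal positive subspaces is contractible. Hence $H^+$ and $H^-$ are trivial. By the index theorem for families \cite{AS4}, the topological index is an integer multiple of $1\in K(B')$.

The cohomological formula for the topological index follows from universal identities for Chern characters of Thom classes and of the signature symbol. These identities live in the cohomology of classifying spaces and Thom spaces without odd torsion. Only degrees bounded in terms of $k$ are involved, so for $p$ large in terms of $k$ they hold with coefficients in $\Z_{(p)}$. They say that the component of degree $4k-4>0$ of the Chern character of the index is $\pi_*L_k$, up to a power of $2$. This component is zero, and we reduce modulo $p$.
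\end{proof}

\section{Construction of the examples}\label{s3}

We say that an isolated fixed point of a circle action has \emph{weights} $(\alpha,\beta)$ if the tangent representation, without its orientation, is $t\cdot(z,w)=(t^\alpha z,t^\beta w)$ with $\alpha,\beta>0$. The next lemma is a standard observation on twists along $3$-spheres.

\begin{lemma}\label{twist} ---
Let $X_0$ be a compact $4$-manifold with a circle action. Suppose that there is an interior isolated fixed point with weights $(\alpha,\beta)$ such that $\alpha+\beta$ is even. Then $\tau_{X_0\#M}$ is trivial for every closed oriented $4$-manifold $M$.
\end{lemma}

\begin{proof}
Remove a small invariant ball about the fixed point, and write
\[ X_0\#M=(X_0\setminus\mathring D^4)\ \cup\ (S^3\times[0,1])\ \cup\ (M\setminus\mathring D^4). \]
The action on $S^3$ is a loop in $\SO(4)$ of class $\alpha+\beta\in\pi_1\SO(4)=\Z/2$, so it has a smooth based null-homotopy. Use the circle action on the first piece, the null-homotopy on the second, and the identity on the third. This gives diffeomorphisms $g_\theta$, $0\leq\theta\leq1$, with $g_0=g_1=\mathrm{id}$, which act by $e^{2\pi i\theta}$ on an invariant collar $Y\times[0,1]$ of the boundary $Y\times\{1\}$.

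On this collar, replace $g_\theta$ by $(y,s)\mapsto(e^{2\pi i\theta(1-\rho(s))}y,s)$. The result is an isotopy relative to the boundary from the identity to the inverse of the twist.
\end{proof}

\begin{para}\label{trace-example}
\emph{Two fixed points.} Let the circle act on $D^4$ with weights $(a,b)$, and put $c=ab+1$. A free orbit in $S^3$ is the torus knot $T(a,b)$, and the nearby orbits give it the framing $ab$. In the coordinates $S^1\times D^2$ of the framing $-1$, the action near this orbit is therefore $t\cdot(z,w)=(tz,t^{\pm c}w)$. The same formula extends it over the handle $D^2\times D^2$.

The manifold $X_0$ of Theorem \ref{main} thus has a circle action with exactly two fixed points, of weights
\[ (a,b)\qquad\text{and}\qquad(1,c). \]
Its boundary is a homology sphere with exceptional orbits of orders $a,b,c$, that is, $\Sigma(a,b,c)$ with its Seifert action. If $a$ and $b$ are odd then $a+b$ is even, and otherwise $1+c$ is even. Lemma \ref{twist} applies in both cases.

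We note that $X_0$ is simply connected, and that its double is an $S^2$-bundle over $S^2$.
\end{para}

\begin{para}\label{ball-example}
\emph{One fixed point.} Fix $n\geq2$. Let the circle act on $Q=S^1\times D^3$, where $D^3\subset\C\times\R$, by
\[ t\cdot(z,w,s)=(t^nz,tw,s). \]
There is no fixed point, and $\partial Q$ contains two exceptional orbits. A free orbit represents $n$ times a generator of $\pi_1Q$.

Take $D^4$ with weights $(1,1)$ and attach two copies of $Q$ equivariantly. Each is attached by identifying a tubular neighbourhood $S^1\times D^2$ of a free orbit in $\partial Q$ with one in $S^3$. The resulting manifold $W$ has a circle action with a single fixed point, of weights $(1,1)$, so Lemma \ref{twist} applies.

By van Kampen's theorem $\pi_1W=\Z/n*\Z/n$. By the Mayer--Vietoris sequence $W$ is $\Z[1/n]$-acyclic. Its boundary is therefore a rational homology sphere. It is Seifert fibred over $S^2$ with four exceptional orbits of order $n$, and so is aspherical.
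\end{para}

\section{The closed family attached to an extension}\label{s4}

\begin{para}\label{closed}
Let $V$ be either the manifold $X_0$ of \ref{trace-example} or the manifold $W$ of \ref{ball-example}. Let $M$ be as in Theorem \ref{main}, and put $X=V\#M$. Recall that $M$ is aspherical, that $\pi_1M$ is torsion-free with trivial centre, and that $\Out(\pi_1M)$ is finite by Mostow rigidity. In both cases $\pi_1X=\pi_1V*\pi_1M$ has trivial centre.

Suppose that $E_X\to B'$ is an extension, where $B'$ is $B$ or $B^{(4)}$. Glue to it, along the boundary, the Borel construction of the oppositely oriented manifold $-V$. We call this last piece the \emph{cap}. We obtain a smooth oriented bundle
\[ \pi:E\to B'\qquad\text{with fibre}\qquad N=(V\cup-V)\#M. \]
Each fixed point of the circle in $-V$ gives a section $s$ lying in the cap. If its weights are $(\alpha,\beta)$, then
\begin{equation}\label{weights}
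s^*e=\pm\alpha\beta\,u^2,\qquad s^*p_1=(\alpha^2+\beta^2)\,u^2 .
\end{equation}
\end{para}

\begin{proposition}\label{map} ---
Suppose that the outer action of $\Z/p$ on $\pi_1X$ is trivial. Then there is a map $f:E\to M$ which is constant on the cap, and whose restriction to a fibre is homotopic to the collapse map $N\to M$.
\end{proposition}

\begin{proof}
Since $\pi_2B'=0$, the group $\pi_1E_X$ is an extension of $\Z/p$ by $\pi_1X$. The outer action and the centre of $\pi_1X$ are trivial, so the extension is a direct product. The projection $\pi_1X\to\pi_1M$ therefore extends to $\pi_1E_X$. As $M$ is aspherical, it is induced by a map $E_X\to M$.

On the fundamental group of the boundary bundle, this homomorphism kills $\pi_1Y$. Its image is thus finite, and hence trivial. So the map can be deformed to be constant on the boundary bundle, and then extended by a constant over the cap. On $N$ it induces the same homomorphism of fundamental groups as the collapse map, up to conjugation, so the two maps are homotopic.
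\end{proof}

\begin{proof}[Proof of Theorem \ref{skeleton}]
Take $V=W$ and let $M$ be a fake projective plane with its complex orientation. Then $X=W\#M$ is positive definite, $b_1(X)=0$, and $\tau_X$ is trivial.

Let $p\nmid n$, and suppose that there is an extension with trivial monodromy over $B^{(4)}$. Let $E$ and $f$ be as above, and let $s$ be the section given by the fixed point of $-W$. The double of $W$ is an $\F_p$-homology sphere, so $f$ induces an isomorphism $H^*(M)\to H^*(N)$. Hence $f^*H^*(M)$ generates $H^*(E)$ freely over the cohomology of the base.

Let $\omega\in H^4(M)$ be the orientation class, and let $y\in H^*(M)$. Since $f\circ s$ is constant, $\pi_*([s]\,f^*y)=s^*f^*y$ is the component of degree zero of $y$. The same is true of $\pi_*(f^*\omega\cdot f^*y)$, because $\omega$ annihilates all classes of positive degree on $M$. The pairing is perfect, so $[s]=f^*\omega$. By (\ref{section}) and (\ref{weights}),
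\[ \pm u^2=s^*[s]=s^*f^*\omega=0 . \]
But $u^2\neq0$ in $H^4(B^{(4)})$, a contradiction.
\end{proof}

\section{Brieskorn spheres}\label{s5}

In this section $V=X_0$ and $c=ab+1$. Let $s_1,s_2$ be the sections of weights $(a,b)$ and $(1,c)$. We write
\[ s_1^*e=\varepsilon_1ab\,u^2,\qquad s_2^*e=\varepsilon_2c\,u^2 . \]
The signs $\varepsilon_i$ depend only on the oriented circle action on $-X_0$, and not on $p$.

\subsection{The cohomology ring of the family}

Let $p$ be odd and let $\Bbbk=\F_p[u,u^{-1}]$. This is a graded field, and an $H^*(B)$-algebra by $v\mapsto0$. Put $\mathcal H=H^*(E)\otimes_{H^*(B)}\Bbbk$.

\begin{proposition}\label{ring} ---
For all sufficiently large $p$, and any extension at $p$, there is a decomposition of graded $\Bbbk$-algebras
\[ \mathcal H=\Bbbk\times\Bbbk\times A, \]
whose first two projections are $s_1^*$ and $s_2^*$, with the following properties. Here $y_A$ denotes the component of $y$ in $A$.
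\begin{itemize}
\item[(i)] For $y\in\mathcal H$ we have $\pi_*y=\dfrac{s_1^*y}{s_1^*e}+\dfrac{s_2^*y}{s_2^*e}+\pi_*y_A$.
\item[(ii)] We have $e_A^2=0$.
\item[(iii)] There is $w\in\F_p$ such that $(p_1-wu^2)_A^3=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $p$ prime to $abc$, to the order of $\Out(\pi_1M)$, and to the order of the torsion of $H^*(N;\Z)$. Take it also larger than $b_j(N)+1$ for all $j$. Then $\Z/p$ acts trivially on $H^*(N;\Z)$ modulo torsion, and so on $H^*(N)$ and $H^*(N;\R)$. Since $\pi_1X=\pi_1M$, Proposition \ref{map} gives a map $f:E\to M$.

\step{Step 1: the restriction $H^*(E)\to H^*(N)$ is onto.}
The space $H^*(N)$ is the direct sum of the image of $H^*(M)$ and a plane in degree two. The classes coming from $M$ extend to $E$ by means of $f$.

Let $y\in H^2(N)$, and consider $d_2y\in H^2(B)\otimes H^1(N)$ in the Serre spectral sequence. Every $z\in H^3(N)$ comes from $M$, so $d_2z=0$. Also $yz=0$ for reasons of degree. Thus $(d_2y)z=0$ for all $z$, and Poincar\'e duality gives $d_2y=0$. The differential $d_3y\in H^3(B)$ vanishes because $\pi$ has a section. So $y$ extends to $E$.

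The statements of \ref{duality} therefore apply, and
\[ \dim_\Bbbk\mathcal H=\dim H^*(M)+2 . \]

\step{Step 2: the decomposition.}
The classes $s_i^*e$ are invertible in $\Bbbk$. By (\ref{section}), the elements $\eta_i=[s_i]/s_i^*e$ are idempotents with $\eta_iy=\eta_i\,s_i^*y$. They are orthogonal because the sections are disjoint. Put $A=(1-\eta_1-\eta_2)\mathcal H$. This gives the decomposition, and (i) follows from (\ref{section}).

The maps $f\circ s_i$ are constant, so $f^*$ sends classes of positive degree into $A$. Consider the algebra homomorphism
\[ \Bbbk\otimes H^*(M)\longrightarrow A,\qquad y\longmapsto(f^*y)_A. \]
It does not kill the orientation class $\omega$, since $\pi_*f^*\omega=1$. By Poincar\'e duality, every nonzero graded ideal of its source contains $\omega$. The homomorphism is thus injective. By Step 1 its source and target have the same dimension, so it is an isomorphism.

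\step{Step 3: proof of (ii) and (iii).}
Let $I\subset A$ be the image of $\Bbbk\otimes H^{>0}(M)$. It is a nonzero nilpotent ideal of $\mathcal H$, and every homogeneous element of $A$ outside $I$ is a unit of $A$. An element of $I$ of even degree lies in the image of $\Bbbk\otimes(H^2(M)\oplus H^4(M))$, so its cube is zero. This proves (iii).

We have $\pi_*(ey)=0$ for all $y\in I$. For $y$ of even degree this follows from (\ref{trace}), since multiplication by $y$ is nilpotent. For $y$ of odd degree it holds because $\Bbbk$ vanishes in odd degrees. As $I$ is an ideal and the pairing is perfect, it follows that $e_AI=0$. So $e_A$ is not a unit of $A$. Hence $e_A\in I$, and $e_A^2=0$.
\end{proof}

\subsection{The signature obstruction}

Define a meromorphic function $h$, holomorphic at the origin, and rational numbers $h_k$ by
\[ h(z)=z^2\bigl(\varepsilon_1\coth(az)\coth(bz)+\varepsilon_2\coth(z)\coth(cz)\bigr)=\sum_{k\geq0}h_kz^{2k}. \]
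Put $\mu_k=-h_k/\ell_k$, and
\[ R_k(T)=\mu_{k+3}-3\mu_{k+2}T+3\mu_{k+1}T^2-\mu_kT^3\ \in\ \Q[T]. \]

\begin{lemma}\label{poles} ---
The polynomials $R_k$, for $k\geq2$, have no common complex root.
\end{lemma}

\begin{proof}
The poles of $h$ lie in $\pi i\,(\frac1a\Z\cup\frac1b\Z\cup\frac1c\Z)$. Recall that $a,b,c$ are pairwise coprime and that $b,c\geq3$. At $\pi i/b$ the factor $\coth(bz)$ has a pole, $\coth(az)$ is finite and nonzero, and the second summand is finite. So $\pi i/b$ is a pole of $h$. In the same way, $\pi i/c$ is a pole. Their sum is not a pole, since $\frac1b+\frac1c$ has denominator $bc$. Thus $h$ has poles, and these together with $0$ do not form a subgroup of $\C$.

Suppose that $w$ is a common root. If $w=0$, then $\mu_k=0$ for $k\geq5$ and $h$ is a polynomial, which is false. So $w=\lambda^2$ with $\lambda\neq0$. The equations $R_k(w)=0$ say that $\mu_k=P(k)w^k$ for $k\geq2$, where $P$ is a polynomial of degree at most two. It is nonzero, again because $h$ is not a polynomial. Comparing Taylor coefficients, we see that
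\[ h(z)+P\Bigl(\frac z2\frac d{dz}\Bigr)\bigl(\lambda z\coth(\lambda z)\bigr) \]
is a polynomial. The second term has a pole of order exactly $\deg P+1$ at each nonzero point of $(\pi i/\lambda)\Z$, and no other pole. So the poles of $h$ together with $0$ form a subgroup, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The twist is trivial by Lemma \ref{twist} and \ref{trace-example}.

By Lemma \ref{poles} there are an integer $K$ and polynomials $U_k\in\Q[T]$ such that
\begin{equation}\label{bezout}
\sum_{k=2}^KU_kR_k=1 .
\end{equation}
Take $p$ so large that Proposition \ref{ring} holds, that Lemma \ref{signature} holds for $2\leq k\leq K+3$, that the coefficients of these $L_k$ and of the $U_k$ are $p$-integral, and that the corresponding $\ell_k$ are $p$-adic units.

Suppose that there is an extension at $p$. Define $m_k\in\F_p$ by
\[ \pi_*\bigl((p_1^k)_A\bigr)=m_k\,u^{2k-2}. \]
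Let $2\leq k\leq K+3$. By (\ref{weights}) and the definition of $L_k$,
\[ \frac{s_1^*L_k}{s_1^*e}+\frac{s_2^*L_k}{s_2^*e}=h_k\,u^{2k-2}. \]
By Proposition \ref{ring}(ii) and \ref{Lclass} we have $(L_k)_A=\ell_k(p_1^k)_A$. Lemma \ref{signature} and Proposition \ref{ring}(i) now give $h_k+\ell_km_k=0$. So $m_k$ is the reduction of $\mu_k$ modulo $p$.

Finally, multiply the relation of Proposition \ref{ring}(iii) by $p_1^k$ and apply $\pi_*$. This gives $R_k(w)=0$ in $\F_p$ for $2\leq k\leq K$, contradicting (\ref{bezout}).
\end{proof}

\section{The first obstruction}\label{s6}

We return to an arbitrary pair $(X,Y)$ as in \ref{notation}, and record what triviality of the twist does imply.

\begin{proposition}\label{obstruction} ---
An isotopy from the boundary Dehn twist to the identity, relative to the boundary, determines an extension with trivial monodromy over $B^{(3)}$ at every prime $p$. It also determines a class
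\[ o\in\pi_2\Diff(X,\partial), \]
independent of $p$. If $o$ is divisible by $p$, then there is an extension with trivial monodromy over $B^{(4)}$.
\end{proposition}

\begin{proof}
Pull back the fibration $B\Diff(X)\to B\Diff(Y)$ along the map $\CP^\infty=BS^1\to B\Diff(Y)$. The component of the base point in the fibre is $B\Diff(X,\partial)$. Extensions are lifts of the natural map $B\to\CP^\infty$.

The isotopy gives a loop in $\Diff(X)$ which restricts to the circle action on $Y$. By clutching, we obtain a lift over $\CP^1$. Let
\[ o\in\pi_3B\Diff(X,\partial)=\pi_2\Diff(X,\partial) \]
be the obstruction to continuing it over $\CP^2$.

The map $B\to\CP^\infty$ sends $B^{(1)}$ to a point and $B^{(3)}$ to $\CP^1$. This gives the first assertion. It has degree $\pm1$ on the $4$-cell, so the obstruction cocycle on $B^{(4)}$ takes the value $\pm o$. The coboundary from $3$-cochains to $4$-cochains of $B$ is multiplication by $p$. If $p$ divides $o$, we can therefore remove the obstruction by changing the lift on the $3$-cell.
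\end{proof}

\begin{corollary} ---
For the manifolds of Theorem \ref{skeleton}, and any choice of isotopy, the class $o$ is not divisible by any prime $p\nmid n$. In particular it has infinite order.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{skeleton} and Proposition \ref{obstruction}. An element of finite order is divisible by all but finitely many primes.
\end{proof}

\begin{remark} ---
The proof of \cite[Lemma 3.3]{KPT} chooses a $p$-th root $\sigma$ of the twist and an isotopy $H_t$ from the twist to the identity, with $H_t\sigma=\sigma H_t$. It uses this relation to glue a bundle over the $3$-simplices of the nerve of $\Z/p$, and asserts that the higher simplices are treated in the same way. The relation gives no control over the commutators of $H_s$ with $H_t$, and Theorem \ref{skeleton} shows that the gluing can already fail on the $4$-simplices.
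\end{remark}

To conclude, it would be very useful to know whether (E) holds for simply connected fillings at large primes, also when the circle action is replaced by a multiple of itself. This would restore the argument of \cite{KLMM2} for Milnor fibres of hypersurface singularities. The first test case for the monodromy conjecture among the singularities $x^2+y^3+z^n$ is $n=13$.

\begin{thebibliography}{KLMM2}

\bibitem[At]{Atiyah} M.~F. Atiyah, \emph{The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[AS3]{AS3} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[AS4]{AS4} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. 93 (1971), 119--138.

\bibitem[BH]{BH} W. Browder and W.-C. Hsiang, \emph{$G$-actions and the fundamental group}, Invent. Math. 65 (1982), 411--424.

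\bibitem[KPT]{KPT} S. Kang, J. Park and M. Taniguchi, \emph{Exotic Dehn twists and homotopy coherent group actions}, arXiv:2409.11806.

\bibitem[KLMM1]{KLMM1} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{On four-dimensional Dehn twists and Milnor fibrations}, arXiv:2409.11961.

\bibitem[KLMM2]{KLMM2} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{The monodromy diffeomorphism of weighted singularities and Seiberg--Witten theory}, arXiv:2411.12202.

\bibitem[Mu]{Mumford} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

\bibitem[RW]{RW} O. Randal-Williams, \emph{Some phenomena in tautological rings of manifolds}, Selecta Math. 24 (2018), 3835--3873.

\end{thebibliography}

\end{document}
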